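# A direct proof of first-order completeness for intuitionistic monotone modal logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Groot defined the intuitionistic monotone modal logic IM by a translation into intuitionistic first-order logic, and axiomatised it. His completeness proof builds a canonical neighbourhood model and transforms it three times to obtain a first-order Kripke structure. We prove the same theorem by writing down the first-order structure directly. Completeness then takes one construction and one induction.

## 1. Previous work and what is new

The main theorem of de Groot [1, Theorem 3.40] says that a Hilbert calculus with two modal axioms is sound and strongly complete for two semantics: intuitionistic neighbourhood models, and first-order Kripke structures. It is the monotone analogue of the first-order characterisation of IK [4].

The hard part is first-order completeness. In [1] it takes four constructions:

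1. build a canonical neighbourhood model (§3.5);
2. make that model *coherent* (§3.2);
3. unravel it into paths, to make it *Cartesian* (§3.4);
4. extract a first-order structure using two quotients and an isomorphism theorem (§3.3).

Dalmonte and de Groot [2] later gave a cut-free calculus for IM, proved decidability, and built a direct canonical model for *constructive* neighbourhood semantics. That model is not a first-order structure. To my knowledge, the argument in [1] is the only previous one for first-order completeness.

**What is new.** We replace all four constructions by the single structure of Section 4.2. Its worlds label a fixed set of states with prime theories, using every theory infinitely often. Every required witness is then already present, and one state can be relabelled without changing any other label. This removes the need for coherence, paths and quotients. It also avoids a step of [1] that fails as written (Section 5.2).

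The proof is self-contained and covers arbitrary sets of premises and of proposition letters. It uses no result of [1] or [2], and no other completeness theorem.

**What is borrowed.** Section 3 follows [1]. The elementary facts in Lemma 2 are also used in [1, 2]. Our two kinds of neighbourhood are adapted from [1, Definition 3.37], including the idea of a neighbourhood that avoids a formula for one moment and contains everything afterwards. Assigning theories to individuals is in the Henkin tradition; see [3, 4] for related constructions for normal modalities.

## 2. The theorem

Formulas are built from proposition letters using $\bot,\wedge,\vee,\to,\Box,\Diamond$. Put $\neg\varphi=\varphi\to\bot$ and $\top=\neg\bot$.

**The calculus.** The axioms are all instances of the axioms of intuitionistic propositional logic and of

$$
(\mathsf{neg})\quad \neg(\Box\varphi\wedge\Diamond\neg\varphi),
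\qquad\qquad
(\mathsf I_\Diamond)\quad (\Box\top\to\Diamond\varphi)\to\Diamond\varphi .
$$

The *theorems* are generated from the axioms by modus ponens and the monotonicity rules: from $\varphi\to\psi$, infer $\Box\varphi\to\Box\psi$ and $\Diamond\varphi\to\Diamond\psi$. Write $\Gamma\vdash\varphi$ if $\varphi$ follows from $\Gamma$ and the theorems by modus ponens alone. This is the relation $\mathsf{IM_{Calc}}$ of [1], where the premises of the monotonicity rules must have empty context.

**Neighbourhood models.** An *intuitionistic neighbourhood model* consists of a poset $(W,\le)$, an upset $V(p)$ for each letter $p$, and a set of partial functions $a:W\rightharpoonup\mathcal P(W)$ whose domains are upsets. These functions are its neighbourhoods. Letters and propositional connectives have the usual intuitionistic clauses, and:

- $w\Vdash\Box\varphi$ iff there is a neighbourhood $a$, defined at $w$, such that for every $v\ge w$ all members of $a(v)$ satisfy $\varphi$;
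- $w\Vdash\Diamond\varphi$ iff for every $v\ge w$ and every neighbourhood $a$ defined at $v$, some member of $a(v)$ satisfies $\varphi$.

**First-order structures.** A *structure* (an IFOM-structure in [1]) is a poset of worlds in which each world $w$ carries a set $S_w$ of states, a set $A_w$ of neighbourhoods, and relations

$$
N_w\subseteq S_w\times A_w,\qquad E_w\subseteq A_w\times S_w,\qquad P_w\subseteq S_w\ \text{ for each letter }p.
$$

All these sets and relations must increase with $w$. Read $xNa$ as "$a$ is a neighbourhood of $x$" and $aEy$ as "$y$ is a member of $a$".

The standard translation sends $p$ to $Px$, commutes with the propositional connectives, and has

$$
\begin{aligned}
\mathrm{st}_x(\Box\varphi)&=\exists a\,\bigl(xNa\wedge\forall y\,(aEy\to\mathrm{st}_y(\varphi))\bigr),\\
\mathrm{st}_x(\Diamond\varphi)&=\forall a\,\bigl(xNa\to\exists y\,(aEy\wedge\mathrm{st}_y(\varphi))\bigr).
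\end{aligned}
$$

For $x\in S_w$, write $w,x\models\varphi$ if $w$ forces the translation of $\varphi$ at $x$. Unfolding Kripke's definition of forcing, the letters, $\bot$, $\wedge$ and $\vee$ are evaluated locally, and:

- $w,x\models\varphi\to\psi$ iff for all $v\ge w$, $\ v,x\models\varphi$ implies $v,x\models\psi$;
- $w,x\models\Box\varphi$ iff there is an $a$ with $xN_wa$ such that $v,y\models\varphi$ whenever $v\ge w$ and $aE_vy$;
- $w,x\models\Diamond\varphi$ iff whenever $v\ge w$ and $xN_va$, there is a $y$ with $aE_vy$ and $v,y\models\varphi$.

**Theorem 1** ([1, Theorem 3.40]). *For every set of formulas $\Gamma$ and every formula $\varphi$, the following are equivalent.*

1. *$\Gamma\vdash\varphi$.*
2. *In every intuitionistic neighbourhood model, each point satisfying $\Gamma$ satisfies $\varphi$.*
3. *In every structure, $w,x\models\Gamma$ implies $w,x\models\varphi$.*

Condition (3) says that $\mathrm{st}_x(\varphi)$ is a Kripke consequence of $\mathrm{st}_x(\Gamma)$, which is the definition of IM. The statement in [1] lists this condition twice, once using the translation and once using the unfolded clauses.

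## 3. The two easy implications

**(1) ⇒ (2).** Fix a neighbourhood model. Truth sets are upsets, by induction on formulas; for $\Box$ this uses that the domains of neighbourhoods are upsets. Hence the intuitionistic axioms hold everywhere. Modus ponens preserves truth at each point. Both modal clauses are monotone in the truth set of $\varphi$, so the monotonicity rules preserve validity in the model.

For $(\mathsf{neg})$, suppose that $a$ witnesses $w\Vdash\Box\varphi$ and that $w\Vdash\Diamond\neg\varphi$. Then some member of $a(w)$ satisfies both $\varphi$ and $\neg\varphi$, which is impossible.

For $(\mathsf I_\Diamond)$, suppose $w\Vdash\Box\top\to\Diamond\varphi$, and let $a$ be defined at some $v\ge w$. Then $a$ witnesses $v\Vdash\Box\top$. So $v\Vdash\Diamond\varphi$, and some member of $a(v)$ satisfies $\varphi$. Thus $w\Vdash\Diamond\varphi$. ∎

**(2) ⇒ (3).** Given a structure, take as points the pairs $(w,x)$ with $x\in S_w$. Put $(w,x)\le(v,y)$ iff $w\le v$ and $x=y$, and let $V(p)=\{(w,x):x\in P_w\}$. For each $a\in\bigcup_w A_w$, define

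$$
\hat a(w,x)=\{(w,y):aE_wy\}\quad\text{if }xN_wa,
$$

and leave $\hat a(w,x)$ undefined otherwise. Since $P_w$ and $N_w$ increase with $w$, this is a neighbourhood model. Its clauses for $(w,x)\Vdash\varphi$ are exactly the clauses for $w,x\models\varphi$, so the two relations agree. Applying (2) to this model gives (3). ∎

## 4. Completeness: (3) ⇒ (1)

### 4.1 Prime theories

A *prime theory* is a set of formulas that is closed under $\vdash$, omits $\bot$, and contains a disjunct of each disjunction it contains. Since $\vdash$ applies only modus ponens to premises, the deduction theorem holds. So does Lindenbaum's lemma:

> If $\Gamma\nvdash\varphi$, then some prime theory includes $\Gamma$ and omits $\varphi$.

Indeed, Zorn's lemma gives a maximal $\Phi\supseteq\Gamma$ with $\Phi\nvdash\varphi$. It is closed under $\vdash$ and omits $\bot$. If $\alpha,\beta\notin\Phi$, then $\Phi$ derives $\alpha\to\varphi$ and $\beta\to\varphi$, so $\alpha\vee\beta\notin\Phi$.

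**Lemma 2.** *Let $\Phi$ be a prime theory, and let $\bigcirc$ be $\Box$ or $\Diamond$.*

- **(a)** *If $\varphi\to\psi\notin\Phi$, some prime theory $\Delta\supseteq\Phi$ contains $\varphi$ and omits $\psi$.*
- **(b)** *If $\Diamond\psi\notin\Phi$, some prime theory $\Delta\supseteq\Phi$ contains $\Box\top$ and omits $\Diamond\psi$.*
- **(c)** *If $\bigcirc\varphi\in\Phi$ and $\bigcirc\psi\notin\Phi$, some prime theory contains $\varphi$ and omits $\psi$.*
- **(d)** *If $\Box\varphi\in\Phi$ and $\Diamond\psi\in\Phi$, some prime theory contains both $\varphi$ and $\psi$.*

*Proof.* (a) By the deduction theorem, $\Phi,\varphi\nvdash\psi$. Apply Lindenbaum's lemma.

(b) By $(\mathsf I_\Diamond)$, we have $\Box\top\to\Diamond\psi\notin\Phi$. Apply (a).

(c) By monotonicity, $\varphi\to\psi$ is not a theorem, so $\varphi\nvdash\psi$. Apply Lindenbaum's lemma.

(d) By $(\mathsf{neg})$, we have $\Diamond\neg\varphi\notin\Phi$. By (c), some prime theory contains $\psi$ and omits $\varphi\to\bot$. Apply (a) to that theory. ∎

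### 4.2 The structure

Let $X$ be the set of prime theories. It is nonempty, since $\bot$ is not a theorem by Section 3.

**Domains.** At every world, the set of states is $S=X\times\mathbb N$. The neighbourhoods are distinct symbols $a_\alpha$, one for each formula $\alpha$, and $b_k$, one for each $k\in\mathbb N$.

**Worlds.** A *labelling* is a map $t:S\to X$ that takes every value infinitely often. The first projection is an example. We use two properties: every labelling is onto, and changing one value of a labelling gives a labelling. Write $t[x\mapsto\Delta]$ for $t$ with its value at $x$ changed to $\Delta$.

A *world* is a triple $(t,n,\beta)$ consisting of a labelling, a natural number and a formula. Order the worlds by the reflexive closure of the strict partial order

$$
(t,n,\beta)<(t',n',\beta')\quad\text{iff}\quad n<n'\ \text{ and }\ t(x)\subseteq t'(x)\text{ for all }x\in S.
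$$

**Relations.** At $w=(t,n,\beta)$, let $P_w=\{x:p\in t(x)\}$, and define $N_w$ and $E_w$ by this table.

| $c$ | $xN_wc$ iff | $cE_wy$ iff |
|---|---|---|
| $a_\alpha$ | $\Box\alpha\in t(x)$ | $\alpha\in t(y)$ |
| $b_k$ with $k<n$ | $\Box\top\in t(x)$ | always |
| $b_n$ | $\Box\top\in t(x)$ and $\Diamond\beta\notin t(x)$ | $\beta\notin t(y)$ |
| $b_k$ with $k>n$ | never | never |

The second row is the first row with $\alpha=\top$. Accordingly, we say that at $w$ the neighbourhood $a_\alpha$ has *type* $\alpha$, and each $b_k$ with $k<n$ has *type* $\top$. Thus every neighbourhood of a state at $w$ either has a type or is $b_n$.

**The relations increase.** Let $w=(t,n,\beta)<v=(t',n',\beta')$. The predicates $P$ and the relations involving $a_\alpha$ increase because labels grow. If $b_k$ is related to anything at $w$, then $k\le n<n'$, so $b_k$ has type $\top$ at $v$. Hence $b_kE_vy$ for all $y$. Moreover, $xN_wb_k$ implies $\Box\top\in t(x)\subseteq t'(x)$, and so $xN_vb_k$. We have therefore defined a structure.

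### 4.3 The truth lemma

**Lemma 3.** *For every formula $\varphi$, world $w=(t,n,\beta)$ and state $x$,*

$$
w,x\models\varphi\quad\text{iff}\quad\varphi\in t(x).
$$

*Proof.* We use induction on $\varphi$, for all worlds and states at once. The case of letters holds by definition. The cases $\bot,\wedge,\vee$ hold because $t(x)$ is a prime theory.

**Implication.** Suppose $\psi\to\chi\in t(x)$. At every $v\ge w$ the label of $x$ contains $\psi\to\chi$, so it contains $\chi$ if it contains $\psi$. By induction, $w,x\models\psi\to\chi$.

Suppose $\psi\to\chi\notin t(x)$. By Lemma 2(a), some prime $\Delta\supseteq t(x)$ contains $\psi$ and omits $\chi$. By induction, $x$ satisfies $\psi$ but not $\chi$ at the world $(t[x\mapsto\Delta],n+1,\beta)>w$. So $w,x\not\models\psi\to\chi$.

**Box.** Suppose $\Box\psi\in t(x)$. Then $xN_wa_\psi$. At every world the members of $a_\psi$ have $\psi$ in their labels, and so satisfy $\psi$ by induction. Hence $w,x\models\Box\psi$.

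Suppose $\Box\psi\notin t(x)$, and take any $c$ with $xN_wc$. Then $c$ is either some $a_\alpha$ or some $b_k$ with $k\le n$. So at $v=(t,n+1,\beta)>w$ it has some type $\alpha$, and $\Box\alpha\in t(x)$. By Lemma 2(c), and because $t$ is onto, there is a $y$ with $\alpha\in t(y)$ and $\psi\notin t(y)$. Then $cE_vy$, and $v,y\not\models\psi$ by induction. Thus no $c$ is a witness, and $w,x\not\models\Box\psi$.

**Diamond.** Suppose $\Diamond\psi\in t(x)$. Let $v=(t',n',\beta')\ge w$ and $xN_vc$. We have $\Diamond\psi\in t'(x)$, and $t'$ is onto. There are two cases.

- If $c$ has type $\alpha$ at $v$, then $\Box\alpha\in t'(x)$. Lemma 2(d) gives a $y$ with $\psi\in t'(y)$ and $\alpha\in t'(y)$.
- If $c=b_{n'}$, then $\Diamond\beta'\notin t'(x)$. Lemma 2(c) gives a $y$ with $\psi\in t'(y)$ and $\beta'\notin t'(y)$.

In both cases $cE_vy$, and $v,y\models\psi$ by induction. Hence $w,x\models\Diamond\psi$.

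Suppose $\Diamond\psi\notin t(x)$. By Lemma 2(b), some prime $\Delta\supseteq t(x)$ contains $\Box\top$ and omits $\Diamond\psi$. Put $v=(t[x\mapsto\Delta],n+1,\psi)>w$. Then $xN_vb_{n+1}$. At $v$, no member of $b_{n+1}$ has $\psi$ in its label, so by induction none satisfies $\psi$. Hence $w,x\not\models\Diamond\psi$. ∎

**Proof of (3) ⇒ (1).** Suppose $\Gamma\nvdash\varphi$. Choose a prime theory $\Phi\supseteq\Gamma$ that omits $\varphi$. Take any world $w=(t,n,\beta)$ and a state $x$ with $t(x)=\Phi$. By Lemma 3, $w,x\models\Gamma$ and $w,x\not\models\varphi$. This completes the proof of Theorem 1. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

### 5.1 What else the construction gives

The proof shows that a single structure, with constant nonempty domains, refutes every underivable consecution. Also, the formulas true at a point of a neighbourhood model form a prime theory. So every such point satisfies exactly the same formulas as some pair $(w,x)$ of this structure.

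The construction applies unchanged to the following standard axioms. Their completeness for constructive neighbourhood semantics is proved in [2]. We obtain completeness for the first-order translation.

| Name | Axioms | First-order sentence |
|---|---|---|
| (N) | $\Box\top$ | $\forall x\,\exists a\ xNa$ |
| (P) | $\Diamond\top$ | $\forall x,a\,(xNa\to\exists y\ aEy)$ |
| (T) | $\Box\varphi\to\varphi$ and $\varphi\to\Diamond\varphi$ | $\forall x,a\,(xNa\to aEx)$ |
| (D) | $\Box\varphi\to\Diamond\varphi$ | $\forall x,a,c\,(xNa\wedge xNc\to\exists y\,(aEy\wedge cEy))$ |

**Corollary 4.** *For any selection of rows, the calculus extended by their axioms is sound and strongly complete for the structures that force their sentences at every world.*

*Proof.* By the forcing clauses, each of these sentences is forced everywhere iff it is classically true at each world.

For soundness, Section 3 shows that the rules preserve validity in each structure, so we need only check the new axioms. Those of (N), (P) and (T) follow directly from the clauses and persistence. For (D), let $a$ witness $w,x\models\Box\varphi$. At each $v\ge w$, every neighbourhood of $x$ shares a member with $a$, and that member satisfies $\varphi$.

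For completeness, suppose $\Gamma\nvdash\varphi$ in the extended calculus, and repeat Section 4 with its prime theories. It remains to check the selected sentences at each world $w=(t,n,\beta)$.

- The sentences (N) and (P) follow from Lemma 3, applied to $\Box\top$ and $\Diamond\top$.
- For (T), let $xN_wc$. If $c$ has type $\alpha$, then $\Box\alpha\in t(x)$, so $\alpha\in t(x)$. If $c=b_n$, then $\Diamond\beta\notin t(x)$, so $\beta\notin t(x)$. Either way $cE_wx$.
- For (D), take two neighbourhoods of $x$. If one has type $\alpha$, then $\Box\alpha$, and hence $\Diamond\alpha$, lies in $t(x)$. By Lemma 3 the other has a member $y$ with $\alpha\in t(y)$, and this $y$ belongs to both. Otherwise both are $b_n$. Then $\Box\top$, and hence $\Diamond\top$, lies in $t(x)$, so $b_n$ has a member by Lemma 3. ∎

### 5.2 The unravelling step in [1]

Lemma 3.31(3) of [1] states that two unravelling paths of equal length coincide if they are related by the equivalence closure of the order $\le^{ur}$. It is used in Proposition 3.32 to show that the unravelling is Cartesian. As written, both statements fail. We use the notation of [1].

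Take three points $r,u,v$, with $u<v$ as the only strict inequality. Take one neighbourhood $a$, with domain $\{r\}$ and $a(r)=\{u,v\}$. This frame is coherent. In its unravelling from $r$, the path $(r,a,u)$ lies $\le^{ur}$-below both

$$
(r,\le,r,a,u)\qquad\text{and}\qquad(r,\le,r,a,v).
$$

These two paths are distinct, have equal length, and are related by the equivalence closure of $\le^{ur}$. They also belong to a common neighbourhood of $(r,\le,r)$, so the unravelling is not $R^\sim$-Cartesian.

The conclusions drawn from this step, Theorems 3.34 and 3.40 of [1], are nevertheless true: both are contained in Theorem 1.
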